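\documentclass[12pt,a4paper]{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\overline{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
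\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Components of the spaces of rational curves\\ on wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\chapter*{Résumé en français}

Nous déterminons toutes les composantes irréductibles de $\M_{0,n}(X,\eta)$, avec
leurs dimensions, pour toute variété sphérique toroïdale projective lisse $X$ et
toute classe $\eta$. Lorsque $X$ est magnifique, nous montrons que les espaces
d'applications stables sont connexes en tout genre. Pour une classe mobile, nous
donnons une condition numérique nécessaire et suffisante d'irréductibilité en genre
zéro et, dans le cas symétrique, une formule pour la dimension.

\chapter{Introduction}

\section{Motivation}

On a flag variety, the stable maps of genus zero and given class form an irreducible
space. Arsen Shebzukhov showed in \cite{Sh} that on a wonderful symmetric variety
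this space often has at least two components. It is then natural to ask for the list
of all components. We give this list for every wonderful variety, every curve class
and any number of marked points. The answer depends only on the combinatorics of
colors and boundary divisors, and it holds in the wider class of toroidal varieties.

\section{Toroidal and wonderful varieties}

The ground field is $\CC$. We fix a connected reductive group $G$ and opposite Borel
subgroups $B$, $B^-$ with $T=B\cap B^-$. A \emph{spherical} variety is a normal
$G$-variety $X$ containing a dense $B$-orbit. Its $G$-stable prime divisors
$X_1,\dots,X_r$ are the \emph{boundary divisors}. Its other $B$-stable prime divisors
are the \emph{colors}, which form the set $\Delta_X$. We write $\Sigma_X$ for the set
of spherical roots.

The variety $X$ is \emph{toroidal} if no color contains a $G$-orbit. Throughout the
text $X$ is smooth, projective and toroidal. Its orbit closures are then the nonempty
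intersections $X_I=\bigcap_{i\in I}X_i$, with $X_\emptyset=X$. It is \emph{wonderful}
when it has only one closed orbit, which we call $Y$. The \emph{wonderful symmetric
varieties} are the compactifications of symmetric spaces of adjoint groups
constructed by Corrado De Concini and Claudio Procesi \cite{DP}. They include the
wonderful compactifications of the adjoint groups themselves.

\section{Divisors, curves and rational curves}

We put $N_1(X)=\Hom(\Pic X,\ZZ)$ and write $\pr{D}{\eta}$ for the intersection
pairing. A class is \emph{movable} if it is nonnegative on all $B$-stable prime
divisors, or equivalently on all effective divisors. Let $\M_{g,n}(X,\eta)$ be the
projective coarse moduli space of stable maps \cite{FP}. In genus zero its expected
dimension is
\[
  \delta(X,\eta,n)=\dim X-\pr{K_X}{\eta}+n-3 .
\]
The maps with irreducible source that meet the open $G$-orbit form an open subset
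$M^\circ_{0,n}(X,\eta)$.

\begin{theorem*}[\cite{Th,KP}]
For a flag variety $X$, the spaces $\M_{g,n}(X,\eta)$ are connected, and the nonempty
spaces $\M_{0,n}(X,\eta)$ are irreducible.
\end{theorem*}

\begin{theorem*}[{\cite[Theorems A, B, C]{Sh}}]
Let $X$ be a wonderful symmetric variety and $\eta\neq0$.
\begin{enumerate}
\item If $M^\circ_{0,0}(X,\eta)\ne\emptyset$ and $\eta$ is a sum of nonzero effective
classes $\eta_1,\eta_2$ with $\pr{X_i}{\eta_2}\le-2$ for some $i$, then
$\M_{0,0}(X,\eta)$ is reducible.
\item This applies to all movable classes on the compactification of a simple adjoint
group of rank at least $3$.
\item On the compactification of an adjoint group, $M^\circ_{0,0}(X,\eta)$ is
irreducible for all movable $\eta$.
\end{enumerate}
\end{theorem*}

Two other works are close to ours. For wonderful varieties whose colors all have type
$(b)$, Qile Chen and Yi Zhu \cite{CZ} proved that the nonempty spaces of genus zero
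stable log maps are irreducible and unirational. For smooth projective toric
varieties, which have no colors, Alberto Cobos Rabano and Etienne Mann \cite{CM}
stratify $\M_{0,n}(X,\eta)$ by decorated trees. They give numerical conditions, some
necessary and some sufficient, for a stratum to be dense in a component, and they
list the components in low degree for the blow-up of the plane at a point.

\section{Components of the moduli space of stable maps}

\begin{definition}\label{def:type}
A \emph{type} $\tau$ of class $\eta$ is a finite tree $(V,E)$ with $n$ numbered legs,
in which each vertex $v$ carries a set $I_v$ with $X_{I_v}\ne\emptyset$ and a class
$\eta_v\in N_1(X_{I_v})$. The images of the $\eta_v$ in $N_1(X)$ must add up to
$\eta$, and we require:
\begin{enumerate}
\item[(i)] $X_{I_v\cup I_w}\neq\emptyset$ for every edge $vw$;
\item[(ii)] $\eta_v$ is nonnegative on the colors of $X_{I_v}$;
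\item[(iii)] $\pr{X_i}{\eta_v}\ge k_i(v)$ for $i\notin I_v$, where $k_i(v)$ is the
number of neighbours $w$ of $v$ with $i\in I_w$;
\item[(iv)] if $\eta_v=0$, the number $n_v$ of edges and legs at $v$ is at least $3$.
\end{enumerate}
\end{definition}

Every stable map $f:C\to X$ of genus zero has a type. The tree is the dual tree of
$C$, the variety $X_{I_v}$ is the smallest orbit closure containing the image of the
component $C_v$, and $\eta_v=f_*[C_v]$. Condition (ii) holds because a general
translate of $f(C_v)$ lies in no color of $X_{I_v}$. Let
$M_\tau\subset\M_{0,n}(X,\eta)$ be the set of maps of type $\tau$.

For $W\subset V$, let $b(W)$ be the number of connected components of the subgraph
spanned by $W$. We set
\[
  h_i(W)=-b(W)-\sum_{v\in W}\pr{X_i}{\eta_v},\qquad
  V_i=\{v\mid i\in I_v\},\qquad
  e(\tau)=\sum_{i=1}^r h_i(V_i)-|E| .
\]
For a family $W_\bullet$ of subsets $W_i\subset V_i$, let $\partial W_\bullet$ be the
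set of edges that have exactly one end in $W_i$ for at least one $i$, and set
\[
  e(W_\bullet)=\sum_{i=1}^r h_i(W_i)-|\partial W_\bullet| .
\]
We call $\tau$ \emph{maximal} if $e(W_\bullet)\le e(\tau)$ for all such families.

The locus $M_\tau$ can itself be reducible. This is measured by an explicit
$\mathbb F_2$-vector space $\Par(\tau)$ with an action of a finite group $\Aut(\tau)$,
see Definitions \ref{def:sites} and \ref{def:parity}.

\begin{mainthm}\label{thm:A}
Let $X$ be a smooth projective toroidal variety, $\eta\in N_1(X)$ and $n\ge0$.
\begin{enumerate}
\item For each type $\tau$, the closure $\overline{M_\tau}$ is nonempty of pure
dimension $\delta(X,\eta,n)+e(\tau)$. It has exactly $|\Par(\tau)/\Aut(\tau)|$
irreducible components.
\item The irreducible components of $\M_{0,n}(X,\eta)$ are, without repetition, those
of the $\overline{M_\tau}$, where $\tau$ runs over the isomorphism classes of maximal
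types.
\end{enumerate}
If no spherical root of $X$ is twice a simple root, then $\Par(\tau)=0$ for all
$\tau$, so the components correspond bijectively to the maximal types.
\end{mainthm}

\section{Connectedness and reducibility}

Now let $X$ be wonderful. The colors form a basis of $\Pic X$, and the dual basis
$([C_D])_{D\in\Delta_X}$ generates the monoid of effective classes. For an effective
class $\eta=\sum c_D[C_D]$ we put
\[
  q_i(\eta)=\sum_{D\in\Delta_X}c_D\,\bigl(-\pr{X_i}{[C_D]}\bigr)^+,
  \qquad\text{where } x^+=\max(x,0).
\]
Thus $-q_i(\eta)$ is the least value of $\pr{X_i}{\eta_2}$ over all decompositions
$\eta=\eta_1+\eta_2$ into effective classes. For movable $\eta$, the decomposition
required in \cite[Theorem A]{Sh} exists precisely when some $q_i(\eta)\ge2$. We extend
that theorem to all wonderful varieties and prove its converse.

\begin{mainthm}\label{thm:B}
Let $X$ be wonderful and let $\eta\ne0$ be effective. Then $\M_{g,n}(X,\eta)$ is
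connected for all $g$ and $n$. If $\eta$ is movable, the following are equivalent:
\begin{enumerate}
\item $\M_{0,n}(X,\eta)$ is irreducible;
\item the stack $\overline{\mathcal M}_{0,n}(X,\eta)$ is smooth;
\item $q_i(\eta)\le1$ for all $i$.
\end{enumerate}
If $\eta$ is movable and some $q_i(\eta)$ is positive, there are constants
$\kappa_2>\kappa_1>1$ such that, for all large $m$, the number of irreducible
components of $\M_{0,n}(X,m\eta)$ lies between $\kappa_1^m$ and $\kappa_2^m$.
\end{mainthm}

\begin{mainthm}\label{thm:C}
Let $X$ be a wonderful symmetric variety and let $\eta\neq0$ be movable. Then
\[
  \dim\M_{0,n}(X,\eta)=\delta(X,\eta,n)+\Bigl(\sum_{i=1}^r(q_i(\eta)-1)^+-1\Bigr)^+ .
\]
Suppose that $X$ compactifies a simple adjoint group of rank at least $2$ with root
system $R$, and write $\eta=\sum c_i\alpha_i^\vee$. If the group is $\mathrm{PGL}_3$
and $\eta=\alpha_1^\vee+\alpha_2^\vee$, then $\M_{0,n}(X,\eta)$ is irreducible. In all
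other cases it is reducible, of dimension $|R|+4\sum c_i+n-4$.
\end{mainthm}

\section{The special components}

Theorem \ref{thm:A} also shows how far \cite[Theorem C]{Sh} extends. Let $X$ be
wonderful and $\eta=\sum c_D[C_D]$ movable. Let $\Delta'$ be the set of colors $D$
with $c_D>0$ that are moved by a simple root $\alpha$ with $2\alpha\in\Sigma_X$. For
$D\in\Delta'$ and a $B$-stable prime divisor $D'$ with $\pr{D'}{\eta}>0$, draw an arrow
$D'\to D$ if the $B$-semi-invariant function of weight $2\alpha$ has odd order along
$D'$. Make $\Delta'$ into a graph whose edges are the pairs of opposite arrows. A
connected component $Q$ of this graph is \emph{free} if every arrow ending in $Q$
belongs to an edge.

\begin{mainthm}\label{thm:D}
Let $X$ be wonderful and let $\eta\ne0$ be movable. Then $M^\circ_{0,n}(X,\eta)$ is
nonempty and has exactly $\prod_{Q\ \mathrm{free}}N_Q$ irreducible components, where
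\[
  N_Q=\begin{cases}
    \lfloor c_D/2\rfloor+1&\text{if }Q=\{D\},\\
    2&\text{if $|Q|\ge2$ and $c_D$ is even for all $D\in Q$},\\
    1&\text{otherwise.}
  \end{cases}
\]
\end{mainthm}

This number can be arbitrarily large on a fixed symmetric variety, see Example
\ref{ex:hilb}.

Several ideas in the proofs come from earlier work. We describe a curve by its poles
and principal parts, as is done for flag varieties in \cite{Gr,BHMM} and for free
actions of solvable groups in \cite{BHM}. The comparison of dimensions under edge
contraction appears in \cite{CM}. Here it becomes an exact criterion because we also
record the sets $I_v$. Connectedness is proved along the lines of \cite{KP}, and Lemma
\ref{lem:gathmann} is a case of a condition of Andreas Gathmann \cite{Ga}.

Two problems remain outside this text. We do not compute the multiplicities of the
components. We also do not treat spherical varieties that are not toroidal, since
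Proposition \ref{prop:localdim} relies on the orbit closures being transversal
intersections of divisors.

\chapter{Spherical varieties}

\section{Local structure of toroidal varieties}

Let $\Lambda$ be the lattice of weights of $B$-semi-invariant rational functions on
$X$. Let $f_\chi$ be the function of weight $\chi$ that equals $1$ at a fixed point of
the open $B$-orbit. These functions define a rational map $a:X\dashrightarrow
A=\Hom(\Lambda,\CC^*)$ with $\chi\circ a=f_\chi$. It is equivariant for a surjective
homomorphism $T\to A$. A $B$-stable prime divisor $D$ defines a cocharacter $\rho(D)$
of $A$ by $\pr{\rho(D)}{\chi}=\operatorname{ord}_Df_\chi$.

\begin{proposition}[{\cite[\S3]{BP}, \cite[\S2]{BB}, \cite[\S\S17, 29, 30]{Ti}}]
\label{prop:structure}
\leavevmode
\begin{enumerate}
\item The $B$-stable prime divisors generate $\Pic X$. The boundary $\partial X$ has
simple normal crossings, and $T_X(-\log\partial X)$ is globally generated.
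\item The complement $\Omega$ of the colors meets every $G$-orbit. There are a
unipotent subgroup $U\subset B$, a smooth toric variety $\overline A\supset A$ and a
$U$-equivariant isomorphism $\Omega\simeq U\times\overline A$ with second projection
$a$. The nonempty sets $X_I\cap\Omega$ are the preimages of the torus orbit closures.
\item A nonempty $X_I$ is smooth, projective and toroidal, and $X_I\cap\Omega$ is the
complement of its colors. Its weight lattice is
$\Lambda_I=\{\chi\in\Lambda\mid\pr{\rho(X_i)}{\chi}=0\text{ for }i\in I\}$, its
semi-invariant functions are the restrictions of the corresponding $f_\chi$, and
$\Sigma_{X_I}=\Sigma_X\cap\Lambda_I$.
\end{enumerate}
\end{proposition}

Note that $\Lambda_I$ is a direct summand of $\Lambda$. With
$A_I=\Hom(\Lambda_I,\CC^*)$, the open $B$-orbit of $X_I$ is $U\times A_I$.

Write $D^\circ$ for the dense $B$-orbit of a color $D$. Let $X_I'$ be the union of
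$X_I\cap\Omega$ and of the $D^\circ$ for $D\in\Delta_{X_I}$. It is open in $X_I$, its
complement has codimension at least $2$, and its $B$-stable prime divisors have simple
normal crossings.

\section{Colors and their normal bundles}

A simple root $\alpha$ \emph{moves} a color $D$ if $D$ is not stable under the minimal
parabolic subgroup $P_\alpha$. Following Domingo Luna \cite[\S2.7]{Lu97}, $D$ has type
$(a)$ if $\alpha\in\Sigma_X$, type $(a')$ if $2\alpha\in\Sigma_X$, and type $(b)$
otherwise. This does not depend on $\alpha$. A color of type $(a')$ is moved by a
single root $\alpha$, and we put $\gamma_D=2\alpha$.

Let $H\subset P_\alpha$ be the stabilizer of a point of $D^\circ$. Then $P_\alpha/H$ is
open in $X$, so $H$ has a dense orbit in $B\backslash P_\alpha\simeq\PP^1$. Its
complement has at most two points, and contains the base point $0$. In types $(a)$ and
$(b)$ the group $H$ fixes $0$. In type $(a')$ it exchanges $0$ with a second point
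$\infty$, see \cite[\S2.7]{Lu97} or \cite[\S30]{Ti}.

Let $N_D$ be the complement of the zero section in the normal bundle of $D^\circ$. The
leading coefficients of the $f_\chi$ along $D$ define a morphism $\ell_D:N_D\to A$. An
arc $\phi(t)$ transversal to $D^\circ$, with normal vector $\xi$, satisfies
\[
  \lim_{t\to0}t^{-\rho(D)}a(\phi(t))=\ell_D(\xi).
\]

\begin{lemma}\label{lem:normal}
If $D$ has type $(a)$ or $(b)$, then $\ell_D$ is surjective with smooth connected
fibers. If $D$ has type $(a')$, then $\gamma_D\notin2\Lambda$ and
$\pr{\rho(D)}{\gamma_D}=2$. In this case $\gamma_D\circ\ell_D$ has a square root
$\theta_D$, and
\[
  (\ell_D,\theta_D):N_D\to\{(\lambda,\theta)\in A\times\CC^*\mid\theta^2=\gamma_D(\lambda)\}
\]
is surjective with smooth connected fibers.
\end{lemma}

\begin{proof}
The group $B\times\CC^*$ acts transitively on $N_D$. Let $\Lambda'$ be the lattice of
its semi-invariant functions modulo scalars. The map $N_D\to\Hom(\Lambda',\CC^*)$ is
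smooth and surjective, and its fibers are orbits of the unipotent radical of $B$.
Taking leading coefficients embeds $\Lambda$ in $\Lambda'$. So we must show that the
saturation of $\Lambda$ in $\Lambda'$ is $\Lambda$ in types $(a)$ and $(b)$, and is
generated by $\Lambda$ and a suitable $\theta_D$ in type $(a')$.

Rational functions on $P_\alpha$ that are left semi-invariant of weight $\mu$ under
$B$ are the rational sections of a line bundle $L_\mu$ of degree
$\pr{\alpha^\vee}{\mu}$ on $\PP^1$. Those invariant under $H$ come from $X$. Also,
$N_D$ is the quotient by $H\cap B$ of the punctured normal bundle of $B$ in
$P_\alpha$.

Let $g\in\Lambda'$ with $g^m=\chi\circ\ell_D$ for some $m\ge1$. Comparing weights, we
see that $\chi=m\mu$ for a character $\mu$ of $B$ and that $m$ divides
$\pr{\rho(D)}{\chi}$. Let $F$ be the section of $L_\chi$ given by $f_\chi$. Its divisor
is supported on $0$ and at most one other point. Its degree and its multiplicity at
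$0$ are divisible by $m$. Hence $F=F_1^m$ for a rational section $F_1$ of $L_\mu$, on
which $H$ acts by a character $\psi_g$. The leading coefficient of $F_1$ along $B$ is a
constant multiple of the pullback of $g$, because their $m$-th powers agree. Therefore
$\psi_g$ is trivial on $H\cap B$. Moreover $\psi_g=1$ if and only if $g\in\Lambda$.
Thus $g\mapsto\psi_g$ embeds the torsion of $\Lambda'/\Lambda$ in the character group
of $H/(H\cap B)$. This group is trivial in types $(a)$ and $(b)$.

In type $(a')$ it has order two. The bundle $L_\alpha$ is the tangent bundle of
$\PP^1$. The Euler vector field with zeros $0$ and $\infty$ is fixed by $H\cap B$ and
changes sign under the rest of $H$. Its square therefore descends to a multiple of
$f_{2\alpha}$, which has order $2$ along $D$. Its leading coefficient descends to a
function on $N_D$, which after scaling is the required $\theta_D$. Since
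$\psi_{\theta_D}\neq1$, this function generates the torsion of $\Lambda'/\Lambda$, and
$\alpha\notin\Lambda$.
\end{proof}

We apply the lemma to all the varieties $X_I$, and fix the functions $\theta_D$ once
and for all.

\chapter{Wonderful varieties}

\section{Curves and divisors on wonderful varieties}

In this chapter $X$ is wonderful and $o\in Y$ is its unique $B^-$-fixed point. For a
simple root $\alpha$, let $X^\alpha$ be the connected component through $o$ of the
fixed locus of the torus $(\ker\alpha)^\circ$.

\begin{proposition}[{\cite[\S2]{Br}, \cite[\S\S2, 3]{Lu97}, \cite[\S\S1--3]{Lu01}}]
\label{prop:luna}
\leavevmode
\begin{enumerate}
\item The colors are globally generated and form a basis of $\Pic X$. The spherical
roots $\gamma_1,\dots,\gamma_r$ form a basis of $\Lambda$, with dual basis
$(-\rho(X_i))$. Consequently $\pr{X_i}{[C_D]}=\pr{\rho(D)}{\gamma_i}$.
\item If $\alpha$ moves no color, $X^\alpha$ is a point. If it moves a color of type
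$(b)$, $(a)$ or $(a')$, then $X^\alpha$ is respectively the wonderful
$\mathrm{SL}_2$-variety $\PP^1$, $\PP^1\times\PP^1$ or $\PP^2$. The classes $[C_D]$ of
the colors moved by $\alpha$ are then those of $X^\alpha$, of the two rulings (which
give two distinct colors), or of a line. We have $X^\alpha\subset X_i$ unless
$\gamma_i\in\{\alpha,2\alpha\}$.
\item For $D$ of type $(a)$ or $(a')$, we have $\pr{\rho(D)}{\gamma_i}>0$ if and only
if $\gamma_i\in\{\alpha,2\alpha\}$ for a simple root $\alpha$ moving $D$.
\item If $\alpha$ moves a color $D$ of type $(b)$, then $\rho(D)=\alpha^\vee|_\Lambda$.
Another simple root $\alpha'$ moves $D$ if and only if it is orthogonal to $\alpha$
and $\alpha+\alpha'\in\Sigma_X\cup2\Sigma_X$.
\end{enumerate}
\end{proposition}

For $\alpha$ moving $D$, let $\Gamma_{\alpha,D}\subset X^\alpha$ be the $B^-$-stable
curve of class $[C_D]$. It is $X^\alpha$ itself, a ruling through $o$, or the tangent
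line at $o$ to the invariant conic. We call these curves \emph{basic}.

\begin{lemma}\label{lem:stablecurves}
An irreducible $B^-$-stable curve $\Gamma\subset X$ is basic, or is the diagonal of
some $X^\alpha\simeq\PP^1\times\PP^1$, or is the invariant conic of some
$X^\alpha\simeq\PP^2$.
\end{lemma}

\begin{proof}
Since $o$ is the only fixed point of $B^-$, the set $\Gamma\setminus\{o\}$ is a single
orbit. It contains a $T$-fixed point $x$, because a $T$-stable curve in a smooth
projective $T$-variety has at least two. The stabilizer of $x$ in the unipotent
radical of $B^-$ is $T$-stable of codimension one. It thus contains all negative root
subgroups except one, $U_{-\alpha}$, with $\alpha$ simple. So
$\Gamma=\overline{U_{-\alpha}x}$ is fixed pointwise by $(\ker\alpha)^\circ$ and lies in
$X^\alpha$. The stable curves in $X^\alpha$ are those listed.
\end{proof}

\begin{lemma}\label{lem:positive}
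If $\pr{X_i}{[C_D]}>0$, then some basic curve of class $[C_D]$ lies in
$\bigcap_{j\ne i}X_j$. If $\pr{X_i}{[C_D]}\le0$, then every basic curve of this class
lies in $X_i$.
\end{lemma}

\begin{proof}
The first claim follows from Proposition \ref{prop:luna}(2) in type $(b)$, and from
(2) and (3) in the other types. The second holds because basic curves meet $X_i$ at
$o$.
\end{proof}

\chapter{Moduli space of stable maps of a toroidal variety}

\section{Stable maps of a given type}

Fix a type $\tau$. We write $\Lambda_v,A_v$ for $\Lambda_{I_v},A_{I_v}$. For an edge
$e=vw$ we write $\Lambda_e,A_e$ for $\Lambda_{I_v\cup I_w},A_{I_v\cup I_w}$. Adjunction
gives the identity
\begin{equation}\label{eq:count}
  \sum_{v\in V}\delta(X_{I_v},\eta_v,n_v)-\sum_{vw\in E}\dim X_{I_v\cap I_w}
  =\delta(X,\eta,n)+e(\tau).
\end{equation}
Here one uses $|V|=|E|+1$, $\sum n_v=n+2|E|$ and
$\sum_v|I_v|-\sum_{vw}|I_v\cap I_w|=\sum_ib(V_i)$. Conditions (i)--(iv) of Definition
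\ref{def:type} play no role in this identity.

\begin{definition}\label{def:sites}
The set $\cS_v$ of \emph{sites} at $v$ has the following elements $x$, each with a set
$\cD(x)$ of $B$-stable prime divisors of $X_{I_v}$:
\begin{itemize}
\item the legs at $v$, with $\cD(x)=\emptyset$;
\item one half of each edge $vw$, with
$\cD(x)=\{X_{I_v\cup\{i\}}\mid i\in I_w\setminus I_v\}$;
\item for each $i\notin I_v$, exactly $\pr{X_i}{\eta_v}-k_i(v)$ sites with
$\cD(x)=\{X_{I_v\cup\{i\}}\}$;
\item for each color $D$ of $X_{I_v}$, exactly $\pr{D}{\eta_v}$ \emph{colored} sites
with $\cD(x)=\{D\}$.
\end{itemize}
If $D$ has type $(a')$, we say that its sites have type $(a')$ and put
$\gamma_x=\gamma_D$. We set $\nu_x=\sum_{D\in\cD(x)}\rho(D)\in\Hom(\Lambda_v,\ZZ)$.

An element of $\Aut(\tau)$ is an automorphism $\sigma$ of the decorated tree fixing
the legs, together with bijections $\cS_v\to\cS_{\sigma(v)}$ that extend its action on
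legs and half-edges and preserve the sets $\cD(x)$.
\end{definition}

Each $B$-stable prime divisor $D$ of $X_{I_v}$ occurs in exactly $\pr{D}{\eta_v}$ of
the sets $\cD(x)$. Principal divisors have degree zero, so $\sum_{x\in\cS_v}\nu_x=0$.

Let $\Conf_v$ be the space of families $z=(z_x)_{x\in\cS_v}$ of distinct points of
$\mathbb A^1$, and let $\cB_v=\Conf_v\times A_v$. To $(z,\lambda_v)\in\cB_v$ we attach a
rational map to $A_v$ and its leading coefficients:
\[
  a_v(t)=\lambda_v\prod_{x\in\cS_v}(t-z_x)^{\nu_x},\qquad
  \ell_x=\lambda_v\prod_{y\in\cS_v\setminus\{x\}}(z_x-z_y)^{\nu_y}.
\]
Let $\widetilde\cB_v\to\cB_v$ be the finite étale cover obtained by adjoining a square
root $\theta_x$ of $\gamma_x(\ell_x)$ for each site of type $(a')$.

Let $R_v$ be the scheme of pairs $(z,f)$, with $z\in\Conf_v$ and
$f:\PP^1\to X'_{I_v}$, such that
\[
  f^*D=\sum_{x\,:\,D\in\cD(x)}z_x
\]
for every $B$-stable prime divisor $D$ of $X_{I_v}$. Such a map has class $\eta_v$.
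Putting $\lambda_v=a(f(\infty))$ and comparing divisors, we get $a\circ f=a_v$. At a
colored site, the normal vector $\xi_x\in N_D$ of $f$ thus satisfies
$\ell_D(\xi_x)=\ell_x$. Setting $\theta_x=\theta_D(\xi_x)$ in type $(a')$, we obtain a
morphism
\[
  \Phi_v:R_v\to\widetilde\cB_v .
\]

\begin{proposition}\label{prop:vertex}
The morphism $\Phi_v$ is smooth and surjective with connected fibers, and $R_v$ has
pure dimension $\delta(X_{I_v},\eta_v,n_v)+3-\sum_{w:\,vw\in E}|I_w\setminus I_v|$.
\end{proposition}

\begin{proof}
\emph{Smoothness.} Let $\partial$ be the union of the $B$-stable divisors of
$X'_{I_v}$. In local coordinates adapted to $\partial$, the equations of $R_v$ say that
certain coordinates of $f$ equal $t-z_x$ times a unit. Given an infinitesimal
deformation of $z$, compatible deformations of $f$ therefore exist locally on $\PP^1$,
and they form a torsor under $\mathcal T=f^*T_{X'_{I_v}}(-\log\partial)$. The Lie
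algebra of $B$ generates $\mathcal T$ at $\infty$, so $H^1(\PP^1,\mathcal T)=0$. Hence
$R_v\to\Conf_v$ is smooth of relative dimension
\[
  \chi(\mathcal T)=\dim X_{I_v}-\pr{K_{X_{I_v}}}{\eta_v}-\sum_{x\in\cS_v}|\cD(x)| .
\]
Adding $|\cS_v|$ gives the stated dimension. The torus $T$ acts trivially on $\Conf_v$
and transitively on $A_v$. So $R_v\to\cB_v$ is smooth, and then so is $\Phi_v$.

\emph{Adapted arcs.} Fix a point $p\in\widetilde\cB_v$. For a site $x$ of color $D$,
put $t_x=t-z_x$. Let $F_x\subset N_D$ be the fiber over $\ell_x$, or over
$(\ell_x,\theta_x)$ in type $(a')$. It is nonempty, smooth and connected by Lemma
\ref{lem:normal}. For an affine variety $S=\Spec\cO$, call a family of arcs
$\phi\in X_{I_v}(\cO[[t_x]])$ \emph{adapted} if it is centered on $D^\circ$, its normal
vectors lie in $F_x$, and $a\circ\phi=a_v$.

Suppose that only the first two conditions hold. Then
$a_v/(a\circ\phi)\in A_v(\cO[[t_x]])$ is congruent to $1$ modulo $t_x$. Lift it to
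$T(\cO[[t_x]])$ using the logarithm and a linear section of
$\operatorname{Lie}T\to\operatorname{Lie}A_v$. Multiplying $\phi$ by this lift gives an
adapted family, and members that were already adapted do not change. In particular
adapted arcs exist.

Any two adapted arcs, with normal vectors $\xi^0$ and $\xi^1$, lie in a connected
adapted family. Indeed, let $S$ be an affine open neighbourhood of $(\xi^0,0)$ and
$(\xi^1,1)$ in $F_x\times\mathbb A^1$ that maps into an affine open subset of
$X_{I_v}$. Since $S$ is affine and $X_{I_v}$ is smooth, the tautological normal vector
extends, order by order, to a family of arcs having the two given members at these
points. We then correct this family as above.

\emph{From arcs to curves.} Suppose given an adapted family $\phi_x$ over $S$ for each
colored site. Over $\cO((t_x))$ it takes values in $U\times A_v$, so
$\phi_x=(u_x,a_v)$ with $u_x\in U(\cO((t_x)))$. There is a $U$-valued map $u$ on
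$S\times\PP^1$, regular away from the colored sites, such that
\[
  uu_x^{-1}\in U(\cO[[t_x]])\quad\text{for all colored }x.
\]
For $U=\mathbb G_a$ one takes the sum of the principal parts of the $u_x$. The general
case follows by induction along a central series. When $S$ is a point, $u$ is unique
up to left multiplication by an element of $U$, because morphisms $\PP^1\to U$ are
constant.

Put $f=(u,a_v)$. At a colored site, $f=(uu_x^{-1})\phi_x$ is regular. Its normal vector
lies in $F_x$, since $F_x$ is stable under $U$. At any other site $u$ is regular, and
$\nu_x$ is the sum of the primitive generators of a cone in the fan of
$\overline{A_v}$, by condition (i). So $f$ is regular there too, and meets exactly the
divisors in $\cD(x)$, each with multiplicity one. We have constructed a morphism
$S\to\Phi_v^{-1}(p)$.

Taking for $S$ a point shows that $\Phi_v^{-1}(p)$ is nonempty. Now let $f^0,f^1$ lie in
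this fiber. Their germs at the colored sites are adapted. Join these germs by adapted
families, and let $S$ be the product of the parameter spaces. By uniqueness, the image
of $S$ meets both $Uf^0$ and $Uf^1$. These orbits are connected and lie in the fiber,
so the fiber is connected.
\end{proof}

We now glue the vertices. For each edge $e$ with halves $x$ and $x'$, take the quotient
of the images of $\ell_x$ and $\ell_{x'}$ in $A_e$. This defines
$\mu:\prod_v\cB_v\to\prod_eA_e$. Let $\cB=\mu^{-1}(1)$, and let $\widetilde\cB$ be its
preimage in $\prod_v\widetilde\cB_v$. The group $\Aut(\tau)$ acts on both by permuting
coordinates.

\begin{lemma}\label{lem:base}
There is an isomorphism $\prod_v\cB_v\simeq\cB\times\prod_eA_e$ which is the identity on
$\cB$ and has second projection $\mu$. In particular $\cB$ is smooth and irreducible.
\end{lemma}

\begin{proof}
The map $\mu$ is equivariant for the homomorphism $\prod A_v\to\prod A_e$ dual to the
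boundary map $\bigoplus\Lambda_e\to\bigoplus\Lambda_v$. Each $\Lambda_e$ is a direct
summand of the lattices at its ends. Removing leaves one at a time, we see that the
boundary map is injective modulo every prime. So the homomorphism of tori has a
section, and translation by this section gives the isomorphism.
\end{proof}

Let $R_\tau\subset\prod_vR_v$ be the locus where $f_v(z_x)=f_w(z_{x'})$ for every edge
$vw$ with halves $x,x'$. Gluing defines a morphism $R_\tau\to\M_{0,n}(X,\eta)$ with image
in $M_\tau$.

\begin{lemma}\label{lem:dense}
The image of $R_\tau$ is dense in $M_\tau$.
\end{lemma}

\begin{proof}
Let $f:C\to X$ have type $\tau$. Put $L_i=f^*\cO_X(X_i)$, with its canonical section
$s_i$. The boundary divisors define a smooth representable morphism
$X\to[\mathbb A^r/\mathbb G_m^r]$ with relative tangent bundle $T_X(-\log\partial X)$.
This bundle is globally generated and $H^1(C,\cO_C)=0$, so its pullbacks to $C$ have no
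$H^1$. A line bundle on $C$ is determined by its multidegree. Near $f$ we therefore
obtain a smooth morphism
\[
  \Hom(C,X)\longrightarrow\Bigl[\,\bigoplus_iH^0(C,L_i)\big/\mathbb G_m^r\Bigr].
\]
Restrict it over the subspace where each $s_i$ vanishes on all $C_v$ with $v\in V_i$.
The restriction is open, and the classes $\eta_v$ are locally constant on its source.
Hence $f$ is a limit of maps for which $(s_i)$ is general in this subspace.

On the union of the $C_v$ with $v\notin V_i$, the possible $s_i$ are the sections of
$L_i$ twisted down by the nodes leading to $V_i$. By (iii) this bundle has nonnegative
multidegree, so it is globally generated. Thus a general $s_i$ vanishes simply at those
nodes. Its other zeros there are simple, and they avoid the nodes, the marked points
and the isolated zeros of the other $s_j$. We may assume that $f$ has these properties.

Now replace $f$ by $gf$ for a general $g\in G$. The nodes, the marked points and the
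isolated zeros of the $s_i$ are then mapped to $\Omega$, which meets every orbit. Apply
Kleiman's transversality theorem \cite{Kl} in the open $G$-orbit of $X_{I_v}$. It shows
that $f(C_v)\subset X'_{I_v}$ and that $f|_{C_v}$ is transversal to the colors of
$X_{I_v}$. So $f$ comes from $R_\tau$. Since $G$ is connected, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:stratum}
The closure $\overline{M_\tau}$ is nonempty of pure dimension
$\delta(X,\eta,n)+e(\tau)$. Its irreducible components correspond bijectively to the
orbits of $\Aut(\tau)$ on $\pi_0(\widetilde\cB)$.
\end{proposition}

\begin{proof}
Let $R'\subset\prod R_v$ be the preimage of $\widetilde\cB$. By Proposition
\ref{prop:vertex} and Lemma \ref{lem:base}, it is smooth and
$\pi_0(R')=\pi_0(\widetilde\cB)$. For a point of $R'$, the two halves of an edge $e$ map
to points of $U\times A_e$ with the same second coordinate. Fix a vertex $v_0$. Since
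the graph is a tree, there is exactly one way to translate the other $f_v$ by elements
of $U$ so that the first coordinates agree as well. Hence
$R'\simeq U^{|V|-1}\times R_\tau$. So $R_\tau$ is smooth, and $R_\tau\to\widetilde\cB$
induces an $\Aut(\tau)$-equivariant bijection on connected components. Moreover
\[
  \dim R_\tau=\sum_v\dim R_v-\sum_{vw\in E}\dim X_{I_v\cup I_w}
  =\delta(X,\eta,n)+e(\tau)+3|V|
\]
by \eqref{eq:count}, because
$\dim X_{I_v\cup I_w}+|I_w\setminus I_v|+|I_v\setminus I_w|=\dim X_{I_v\cap I_w}$.

Define $R_\tau^+$ like $R_\tau$, but with the $z_x$ in $\PP^1$. It is covered by the
translates of $R_\tau$ under the connected group $\mathrm{PGL}_2^V$, so it is smooth and
has the same components. The fibers of $R_\tau^+\to\M_{0,n}(X,\eta)$ are the orbits of
$\mathrm{PGL}_2^V\rtimes\Aut(\tau)$. They have dimension $3|V|$ by stability. Two
components thus have the same image if they are conjugate under $\Aut(\tau)$, and
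disjoint images otherwise. These images are irreducible constructible sets of equal
dimension, and we conclude by Lemma \ref{lem:dense}.
\end{proof}

\section{Parity functions}

We regard $\Lambda_v/2\Lambda_v$ and $\Lambda_e/2\Lambda_e$ as subspaces of
$\Lambda/2\Lambda$.

\begin{definition}\label{def:parity}
A \emph{parity function} on $\tau$ assigns an element
$\epsilon_x\in\Lambda_v/2\Lambda_v$ to each site $x\in\cS_v$, for every $v$, so that:
\begin{enumerate}
\item[(P1)] $\epsilon_x\in\{0,\gamma_x\}$ if $x$ has type $(a')$; the two halves of an
edge $e$ have the same value, which lies in $\Lambda_e/2\Lambda_e$; and $\epsilon_x=0$
at all other sites;
\item[(P2)] $\sum_{x\in\cS_v}\epsilon_x=0$ for every $v$;
\item[(P3)] $\pr{\nu_y}{\epsilon_x}=\pr{\nu_x}{\epsilon_y}$ in $\mathbb F_2$ for every $v$
and all $x,y\in\cS_v$.
\end{enumerate}
These functions form the vector space $\Par(\tau)$.
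\end{definition}

A parity function is determined by the set of sites of type $(a')$ where it is nonzero.
Indeed (P2) gives its values on the edges, starting from the leaves.

\begin{proposition}\label{prop:parity}
The group $\Aut(\tau)$ has equally many orbits on $\pi_0(\widetilde\cB)$ and on
$\Par(\tau)$.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the space of locally constant complex functions on $\widetilde\cB$.
The first number is $\dim\mathcal H^{\Aut(\tau)}$. For a set $J$ of sites of type
$(a')$, put $\theta_J=\prod_{x\in J}\theta_x$ and $u_J=\prod_{x\in J}\gamma_x(\ell_x)$.
Decompose $\mathcal H$ under the sign changes of the $\theta_x$. Since $\cB$ is
connected, $\mathcal H$ is the direct sum of the lines $\CC\,\theta_J/\sqrt{u_J}$, over
those $J$ for which $u_J$ is a square on $\cB$.

By Lemma \ref{lem:base}, $u_J$ is a square on $\cB$ if and only if there are characters
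$\chi_e\in\Lambda_e$ such that $u_J\prod_e\chi_e(\ell_x)\chi_e(\ell_{x'})$ is a square on
$\prod\cB_v$. Here $x,x'$ are the halves of $e$. Put $\chi_x=\gamma_x$ for $x\in J$,
$\chi_x=\chi_e$ for a half of $e$, and $\chi_x=0$ otherwise. The last product is then
$\prod_v\Pi_v$, where for any ordering of $\cS_v$
\[
  \Pi_v=\prod_{x\in\cS_v}\chi_x(\ell_x)
  =\pm\Bigl(\sum_{x\in\cS_v}\chi_x\Bigr)(\lambda_v)
  \prod_{x<y}(z_x-z_y)^{\pr{\nu_y}{\chi_x}+\pr{\nu_x}{\chi_y}} .
\]
It is a square exactly when the reduction of $(\chi_x)$ modulo $2$ satisfies (P2) and
(P3). As $\gamma_x\notin2\Lambda_v$, the lines in $\mathcal H$ are indexed by
$\Par(\tau)$, compatibly with the action of $\Aut(\tau)$.

It remains to show that the stabilizer $\mathcal G$ of a parity function acts trivially
on the corresponding line. Choose the $\chi_e$ constant on the $\mathcal G$-orbits of
edges, so that $\mathcal G$ permutes the $\Pi_v$. Let $F_v$ be a square root of $\Pi_v$.
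Order $\cS_v$ so that sites with the same pair $(\nu_x,\chi_x)$ are consecutive. An
element of $\mathcal G$ fixing $v$ acts on $\cS_v$ as a product of transpositions of
adjacent sites with the same pair. Such a transposition multiplies $F_v$ by
$(-1)^{\pr{\nu_x}{\chi_x}}$. The exponent is $2$ for $x\in J$, by Lemma
\ref{lem:normal}. It is $0$ at all other sites, because $\nu_x$ vanishes on $\Lambda_e$
for a half of $e$. So the stabilizer of $v$ fixes $F_v$, and we can choose the $F_v$ to
be permuted by $\mathcal G$. The function
\[
  \theta_J\,\prod_e\chi_e(\ell_x)\Big/\prod_vF_v
\]
on $\widetilde\cB$ does not depend on the half $x$ chosen in each edge $e$. It is
therefore $\mathcal G$-invariant. Its square is $1$, so it spans our line.
\end{proof}

\section{The irreducible components}

\begin{lemma}\label{lem:finite}
Fix $n$ and an ample divisor $L$ on $X$. There is a constant $\kappa$ with the following
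property. For $d\ge1$, a type with $\pr{L}{\eta}\le d$ has at most $\kappa d$ vertices,
and there are at most $\kappa^d$ isomorphism classes of such types equipped with a
parity function.
\end{lemma}

\begin{proof}
Each $\eta_v$ is effective by Proposition \ref{prop:vertex}. So at most $d$ of these
classes are nonzero, and (iv) gives $|V|=O(d)$. On each $X_I$, a large multiple of $L$
minus the sum of the $B$-stable prime divisors is ample. Hence there are $O(d)$ sites.
Attach each site that is not a half-edge to the tree as a new leaf. The pair
$(\tau,\epsilon)$ is then encoded by a tree on $O(d)$ vertices with labels in a fixed
finite set. There are at most $4^k$ unlabelled trees on $k$ vertices.
\end{proof}

Let $f$ have type $\tau$ and lie in $\overline{M_{\tau'}}$. It is the limit of a
one-parameter family of maps of type $\tau'$. After a finite base change, this family is
glued from families indexed by the vertices of $\tau'$. We obtain a contraction of trees
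$c:V\to V'$ with $I'_{c(v)}\subset I_v$. The class of a vertex $v'$ in $N_1(X)$ is the
sum of the classes over $c^{-1}(v')$.

\begin{proposition}\label{prop:localdim}
For every stable map $f$ of type $\tau$,
\[
  \dim_f\M_{0,n}(X,\eta)=\delta(X,\eta,n)+\max_{W_\bullet}e(W_\bullet).
\]
\end{proposition}

\begin{proof}
There are finitely many types of class $\eta$. So a component through $f$ is a component
of some $\overline{M_{\tau'}}$, and has dimension $\delta(X,\eta,n)+e(\tau')$. With $c$
as above, put $W_i=c^{-1}(V_i')\subset V_i$. Then $h_i(W_i)=h_i(V'_i)$, and no edge of
$\partial W_\bullet$ is contracted. Thus $e(\tau')\le e(W_\bullet)$, which gives the
upper bound.

Conversely, take any $W_\bullet$ and cut the source of $f$ at the nodes in
$\partial W_\bullet$. Each connected piece $C_u$ is either contained in $W_i$ or disjoint
from it. Let $J_u$ be the set of indices $i$ for which it is contained in $W_i$. Since
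$W_i\subset V_i$, the restriction $f|_{C_u}$ is a stable map to $X_{J_u}$, of some class
$\eta_u$ and with $n_u$ marked points, the cut points included. The variety $X_{J_u}$ is
smooth and projective. So every component of the stack
$\overline{\mathcal M}_{0,n_u}(X_{J_u},\eta_u)$ has dimension at least
$\delta(X_{J_u},\eta_u,n_u)$, see \cite[Lemma 4.2]{HRS}.

In the product of these stacks, gluing $C_u$ to $C_{u'}$ means taking the preimage of the
diagonal of the smooth variety $X_{J_u\cap J_{u'}}$. Locally this imposes
$\dim X_{J_u\cap J_{u'}}$ equations. Apply \eqref{eq:count} to the tree of pieces. It shows
that the locus of all gluing conditions has dimension at least
$\delta(X,\eta,n)+e(W_\bullet)$ at the point given by $f$. This locus maps to
$\M_{0,n}(X,\eta)$ with finite fibers, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (1) combines Propositions \ref{prop:stratum} and \ref{prop:parity}. Each component of
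$\M_{0,n}(X,\eta)$ is a component of $\overline{M_\tau}$ for exactly one $\tau$, the type of
its general member. Conversely, let $K$ be a component of $\overline{M_\tau}$ and $f\in K$
a general point. Then $K$ is a component of $\M_{0,n}(X,\eta)$ if and only if
$\dim_f\M_{0,n}(X,\eta)\le\dim K$. By Proposition \ref{prop:localdim} this means that $\tau$
is maximal. Finally, if $\Sigma_X$ contains no root $2\alpha$, then no $X_I$ has a color of
type $(a')$ by Proposition \ref{prop:structure}(3), so $\Par(\tau)=0$.
\end{proof}

\section{Connectedness and reducibility}

From now on $X$ is wonderful and $\eta=\sum c_D[C_D]\neq0$ is effective. We abbreviate
$q_i=q_i(\eta)$. For every type of class $\eta$, the description of $-q_i$ as a minimum
gives
\begin{equation}\label{eq:bound}
  h_i(V_i)\le(q_i-1)^+ .
\end{equation}
If $\eta$ is movable, let $\tau^\circ$ be the type with one vertex and $I_v=\emptyset$, so
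that $M_{\tau^\circ}=M^\circ_{0,n}(X,\eta)$ and $e(\tau^\circ)=0$. Any other type with one
vertex has $e(\tau)=-\sum_{i\in I_v}(1+\pr{X_i}{\eta})<0$.

\begin{lemma}\label{lem:small}
If $\eta$ is movable and all $q_i\le1$, then $\overline{\mathcal M}_{0,n}(X,\eta)$ is
irreducible and smooth.
\end{lemma}

\begin{proof}
Taking all $W_i$ empty shows that a maximal type has $e(\tau)\ge0$. By \eqref{eq:bound} it
has no edges, so it is $\tau^\circ$. Let $x$ be a site of type $(a')$, with color $D$ and
$\gamma_D=\gamma_i$. Then $\pr{X_i}{\eta}\ge2c_D-q_i>0$, so there is a site $y$ with
$\cD(y)=\{X_i\}$. Since $\pr{\nu_y}{\gamma_i}=-1$, condition (P3) forces $\epsilon_x=0$.
Thus $\Par(\tau^\circ)=0$, and Theorem \ref{thm:A} gives irreducibility.

For a stable map $f:C\to X$, put $L_i=f^*\cO_X(X_i)$. There is an exact sequence
\begin{equation}\label{eq:log}
  f^*T_X(-\log\partial X)\to f^*T_X\to\bigoplus_iL_i/s_i\cO_C\to0 .
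\end{equation}
The negative degrees of $L_i$ on the components of $C$ add up to at least $-1$. So $L_i(p)$
is globally generated for some smooth point $p$. Then $L_i$ is a quotient of a sum of copies
of $\cO_C(-p)$, and $H^1(C,L_i)=0$. The first term of \eqref{eq:log} has no $H^1$ either.
Hence $H^1(C,f^*T_X)=0$, and the stack is smooth at $f$.
\end{proof}

Let $\mathcal F(\beta)\subset\M_{0,1}(X,\beta)$ be the locus of maps sending the marked point
to $o$.

\begin{lemma}\label{lem:basic}
If $\alpha$ and $\alpha'$ move $D$, then $\Gamma_{\alpha,D}$ and $\Gamma_{\alpha',D}$, marked
at $o$, lie in the same connected component of $\mathcal F([C_D])$.
\end{lemma}

\begin{proof}
We may assume $\alpha\ne\alpha'$, so $D$ has type $(a)$ or $(b)$. By Lemma
\ref{lem:positive} both curves lie in the wonderful variety $X_I$, where
$I=\{i\mid\pr{X_i}{[C_D]}\le0\}$. We check with Proposition \ref{prop:luna} that they have
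the same class $\beta$ in $X_I$.

In type $(b)$, the spherical root proportional to $\alpha+\alpha'$ is positive on
$\rho(D)=\alpha^\vee$, so it belongs to $\Sigma_{X_I}$. Hence $\alpha$ and $\alpha'$ move the
same color of $X_I$. In type $(a)$, both $\alpha$ and $\alpha'$ belong to $\Sigma_{X_I}$, and
$X_I$ contains $X^\alpha$ and $X^{\alpha'}$. The class of $\Gamma_{\alpha,D}$ in $X_I$ is
$[C_{D'}]$ for a color $D'$ of type $(a)$, and
$\pr{\rho(D')}{\alpha'}=\pr{\rho(D)}{\alpha'}>0$. So $\alpha'$ moves $D'$, and $[C_{D'}]$ is
the class of a ruling of $X^{\alpha'}$. This ruling has class $[C_D]$ in $X$, so it is the one
containing $\Gamma_{\alpha',D}$.

The class $\beta$ is dual to a color of $X_I$ and is positive on all boundary divisors of
$X_I$. So every one-pointed stable map $f$ of class $\beta$ has source $\PP^1$ and no
automorphisms, and $\M_{0,1}(X_I,\beta)$ is smooth and irreducible by Lemma \ref{lem:small}.
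Twisting \eqref{eq:log} for $X_I$ gives $H^1(\PP^1,f^*T_{X_I}(-1))=0$. The evaluation map to
$X_I$ is therefore smooth and proper. The variety $X_I$ is smooth, projective and rational,
hence simply connected. By Stein factorization the fibers of the evaluation map are connected.
\end{proof}

A \emph{bouquet} is a stable map obtained by attaching $k\ge1$ irreducible $B^-$-stable curves,
at $o$, to a stable curve in $\M_{g,n+k}$ that is contracted to $o$. When $g=0$ and $n+k\le2$,
the contracted curve is omitted and we take $\M_{g,n+k}$ to be a point. Every nonzero effective
class is represented by a bouquet of basic curves.

\begin{proposition}\label{prop:connected}
The space $\M_{g,n}(X,\eta)$ is connected.
\end{proposition}

\begin{proof}
By Borel's fixed point theorem, each connected component contains a $B^-$-fixed point $f$. The
images of the nodes, marked points, contracted components and ramification points of $f$ form a
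finite $B^-$-stable set, which is therefore contained in $\{o\}$. A noncontracted component maps
onto a $B^-$-stable curve $\Gamma$, and $\Gamma\simeq\PP^1$ by Lemma \ref{lem:stablecurves}. Its
normalization is étale over $\Gamma\setminus\{o\}$, so it is isomorphic to $\Gamma$. Hence $f$ is
a bouquet. We deform it using the gluing morphisms
\[
  \M_{g,n+k}\times\mathcal F(\beta_1)\times\dots\times\mathcal F(\beta_k)\to\M_{g,n}(X,\eta).
\]
The diagonal of $\PP^1\times\PP^1$ degenerates, among curves through $o$, to the two rulings
through $o$. A conic in $\PP^2$ degenerates likewise to two lines through $o$, which we can
rotate to the tangent line. So $f$ is connected to a bouquet of basic curves. Such a bouquet has
exactly $c_D$ curves of class $[C_D]$ for each $D$. Any two of these bouquets are connected, by
Lemma \ref{lem:basic} and the connectedness of $\M_{g,n+k}$.
\end{proof}

Two more lemmas allow us to separate components.

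\begin{lemma}\label{lem:transversal}
Let $\beta\ne0$ be a sum of classes $[C_D]$ with $\pr{X_i}{[C_D]}>0$. There is a map
$\PP^1\to X$ of class $\beta$ that meets $X_i$ transversally, and only at points of $Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:positive}, $\beta$ comes from an effective class on $\bigcap_{j\ne i}X_j$.
This class is nonnegative on colors, and positive on the only boundary divisor $Y$. It defines a
type with one vertex, and any point of $R_v$ gives the required map.
\end{proof}

\begin{lemma}[compare \cite{Ga}]\label{lem:gathmann}
Let $f:C\to X$ be the limit of a one-parameter family of maps with smooth source and image not
contained in $X_i$. Let $Z$ be a one-dimensional connected component of $f^{-1}(X_i)$. Suppose
that $Z$ meets the rest $C'$ of $C$ in $k$ nodes, and that $f|_{C'}$ is transversal to $X_i$ at
these nodes. Then $\pr{X_i}{f_*[Z]}\ge-k$.
\end{lemma}

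\begin{proof}
The total space of the family is a $\mathbb Q$-factorial surface. Write the pullback of $X_i$ as
$F+F'$, where $F$ is supported on $Z$ and $F'$ is effective with no component in $Z$. Then
$F'\cdot Z\ge0$ and $F\cdot Z=-F\cdot C'$. At each of the $k$ nodes, the local intersection
number of $C'$ with $F$ is at most that with $F+F'$, which is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Connectedness is Proposition \ref{prop:connected}, and it shows that (2) implies (1). By Lemma
\ref{lem:small}, (3) implies (2).

Suppose that $q_i\ge2$. Write $\eta=\eta_++\eta_-$, where $\eta_+$ collects the terms $c_D[C_D]$
with $\pr{X_i}{[C_D]}>0$. Then $\pr{X_i}{\eta_-}=-q_i$, and $\eta_+\neq0$ because $\eta$ is
movable. A one-pointed bouquet $Z$ of basic curves of total class $\eta_-$ maps to $X_i$ by Lemma
\ref{lem:positive}. Take a curve of class $\eta_+$ as in Lemma \ref{lem:transversal}, and
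translate it so that it passes through $o$. Attach it to $Z$ there and place the marked points on
it. By Lemma \ref{lem:gathmann}, the resulting map is not in the closure of the nonempty open set
$M^\circ_{0,n}(X,\eta)$. So (1) implies (3).

The upper bound on the number of components follows from Theorem \ref{thm:A} and Lemma
\ref{lem:finite}. For the lower bound, suppose that $q_i>0$. There are colors $D_\pm$ with
$c_{D_\pm}>0$ and $\pm\pr{X_i}{[C_{D_\pm}]}>0$. Let $N=\lfloor m/4\rfloor$ and
$k=(k_1,\dots,k_N)\in\{3,4\}^N$. Let $Z_j\simeq\PP^1$ be a cover of degree $k_j$ of a basic curve
of class $[C_{D_-}]$, unramified over $o$. Let $C_j$ be a curve of class $2[C_{D_+}]$ as in Lemma
\ref{lem:transversal}. Each of these curves has at least two points mapping to $Y$. Since $G$ is
transitive on $Y$, we can glue translates of them at such points into a chain
\[
  Z_1,\ C_1,\ Z_2,\ C_2,\ \dots,\ Z_N,\ C_N .
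\]
The difference between $m\eta$ and the class of the chain is effective. If it is nonzero, attach a
translate of a bouquet of this class to $C_N$, at a second point over $Y$. Place the marked points
on $C_N$. We obtain $f_k\in\M_{0,n}(X,m\eta)$.

Let $\tau'$ be the general type of a component containing $f_k$, and $c$ the corresponding
contraction. Clearly $i\notin I'_{c(C_j)}$. On the other hand $i\in I'_{c(Z_j)}$. Otherwise Lemma
\ref{lem:gathmann}, applied to the family indexed by $c(Z_j)$, would give $Z_j$ degree at least
$-2$ on $X_i$, whereas this degree is at most $-3$. So $c$ contracts no edge of the chain, and $k$
can be read from $\tau'$ once the leaf $c(Z_1)$ is known. By Lemma \ref{lem:finite}, a component
contains only $O(m)$ of the $2^N$ maps $f_k$. This proves the lower bound for any
$\kappa_1<2^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
A type without edges has $e(\tau)\le0$. A type with an edge has $e(\tau)\le\sum(q_i-1)^+-1$ by
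\eqref{eq:bound}. This gives the upper bound. Since $e(\tau^\circ)=0$, it remains to attain the
value $\sum(q_i-1)^+-1$ when some $q_i$ is positive.

For a symmetric variety the $\gamma_i$ form a basis of a root system, and each $\rho(D)$ is a
positive multiple of a simple coroot $\gamma_{j(D)}^\vee$, see \cite{Vu} or \cite[\S26]{Ti}. Its
Dynkin diagram is a forest. So its nodes split into two sets $J_0,J_1$, neither containing adjacent
nodes. Write $\eta=\eta_0+\eta_1$, where $\eta_s$ collects the terms with $j(D)\in J_s$. For
$i\in J_s$, the divisor $X_i$ is nonnegative on the terms of $\eta_s$ and nonpositive on those of
$\eta_{1-s}$. Hence $\pr{X_i}{\eta_{1-s}}=-q_i$. Both $\eta_0$ and $\eta_1$ are nonzero, as $\eta$
is movable and some $q_i$ is positive.

Glue one-pointed bouquets $C_0,C_1$ of basic curves, of classes $\eta_0,\eta_1$, at their marked
points, and add $n$ new marked points. For $i\in J_s$ with $q_i>0$, let $W_i$ be the set of
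components of $C_{1-s}$. They map to $X_i$ by Lemma \ref{lem:positive}. Let the other $W_i$ be
empty. Then $e(W_\bullet)=\sum(q_i-1)^+-1$, and Proposition \ref{prop:localdim} gives the formula.

For the compactification of a simple adjoint group of rank $r\ge2$, the colors are $D_1,\dots,D_r$,
and one identifies $[C_{D_j}]$ with $\alpha_j^\vee$. By \cite[\S6.1]{BK},
\[
  \pr{X_i}{\alpha_j^\vee}=\alpha_j^\vee(\alpha_i),\qquad -K_X=\sum X_i+2\sum D_i .
\]
Thus $q_i=\sum_{j\ne i}c_j|\alpha_j^\vee(\alpha_i)|$ and $\pr{X_i}{\eta}=2c_i-q_i\ge0$. The Dynkin
diagram is connected, so all $c_i$ and all $q_i$ are positive. The equalities $q_i=1$ hold for all
$i$ exactly in type $A_2$ with $c_1=c_2=1$. Theorem \ref{thm:B} now decides irreducibility. In the
reducible cases the dimension is
\[
  (|R|+r)+\sum(4c_i-q_i)+n-3+\sum(q_i-1)-1=|R|+4\sum c_i+n-4 .\qedhere
\]
\end{proof}

\begin{example}
Consider the compactification of $\mathrm{PGL}_4$ with
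$\eta=\alpha_1^\vee+\alpha_2^\vee+\alpha_3^\vee$ and $n=0$, which is the example treated in
\cite{Sh}. Here $(q_1,q_2,q_3)=(1,2,1)$. By \eqref{eq:bound}, a maximal type other than $\tau^\circ$
has one edge and satisfies $(h_i(V_i))_i=(0,1,0)$. Its vertices must then carry $\alpha_2^\vee$ on
$X_{\{1,3\}}$ and $\alpha_1^\vee+\alpha_3^\vee$ on $X_{\{2\}}$. On $X_I$, the color $D_i$ restricts to
a color for $i\notin I$ and to a sum of two colors for $i\in I$. So both classes have a unique
effective lift. Since $\M_{0,0}(X,\eta)$ is reducible, it has exactly two irreducible components.
Both have dimension $20$.
\end{example}

\section{The special components}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By Theorem \ref{thm:A} we have to count the orbits of $\Aut(\tau^\circ)$ on $\Par(\tau^\circ)$. A
parity function is given by a set $J$ of sites with colors in $\Delta'$. Its orbit is given by the
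number of sites of each color in $J$. The $\gamma_D$ are distinct members of a basis of $\Lambda$,
so (P2) says that these numbers are even.

We spell out (P3) for two sites. If there is no arrow between their divisors, it is empty. This
includes two sites of the same color. If there is an arrow $D'\to D$ without its opposite, it says
that the site of color $D$ is not in $J$. If the two colors span an edge, it says that both sites
are in $J$ or neither is.

So $J$ contains no site with color in a component that is not free. For a free component with at
least two colors, $J$ contains all of its sites or none, and the first choice is allowed exactly
when all its $c_D$ are even. For a free component $\{D\}$, the set $J$ can contain any even number
of the $c_D$ sites. These choices are independent.
\end{proof}

\begin{example}\label{ex:hilb}
Let $X$ be the wonderful compactification of
$\mathrm{SO}_5/\mathrm S(\mathrm O_2\times\mathrm O_3)$. Its spherical roots are $2\alpha_1$ and
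$2\alpha_2$, where $\alpha_1$ is long. In $\Pic X$ we have $X_1=2D_1-2D_2$ and $X_2=2D_2-D_1$. The
class $\eta=m([C_{D_1}]+[C_{D_2}])$ is movable, with $\pr{X_1}{\eta}=0$ and $\pr{X_2}{\eta}=m$. The
arrows are $D_1\to D_2$ and $X_2\to D_2$, so $\{D_1\}$ is the only free component. Hence
$M^\circ_{0,n}(X,\eta)$ has $\lfloor m/2\rfloor+1$ irreducible components.

These can be seen directly. The variety $X$ is the Hilbert scheme of two points on a smooth quadric
threefold, and $X_1$ is the locus of nonreduced subschemes. A rational curve avoiding $X_1$ is an
unordered pair of maps from $\PP^1$ to the quadric that agree nowhere. Their degrees add up to $m$,
and each unordered pair of degrees gives one component.
\end{example}

\end{document}
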